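\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\sX}{\mathsf X}
\newcommand{\uR}{\underline R}
\newcommand{\uV}{\underline{\mathcal V}}

\title{Lattice quantization at low distortion and finite blocklength:\\ a proof without lattice coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a memoryless source with a smooth density, Kostina showed that the minimum coding rate at blocklength $n$, mean-square distortion $d$ and excess-distortion probability $\epsilon$ equals the Shannon lower bound plus a varentropy term, up to $O(\sqrt d)+O(\frac{\log n}{n})$. She also showed that an undithered lattice quantizer attains this rate. Her proof rests on Rogers' theorem on thin lattice coverings of space.

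This paper gives a short proof that uses no covering theorem and no other result from the geometry of numbers. The lattice is cut out of a rectangular grid by one random linear congruence, and it is analyzed with the inequalities of Markov and Chebyshev. The only other results quoted are Stirling's formula and the Berry--Esseen theorem. The hypotheses are unchanged, and the coefficient of $\frac{\log n}{n}$ in the upper bound drops from about $2.547$ to $1$, or to $\frac12$ with one more estimate.
\end{abstract}

\section{Introduction}

Let $R(n,d,\epsilon)$ be the least rate at which $n$ samples of a stationary memoryless source can be reproduced within distortion $d$ with probability at least $1-\epsilon$. Kostina and Verd\'u \cite{KV} (see also Ingber and Kochman \cite{IK}) proved that, under regularity conditions,
\begin{equation}
R(n,d,\epsilon)=R(d)+\sqrt{\frac{\mathcal V(d)}{n}}\,Q^{-1}(\epsilon)+O\Big(\frac{\log n}{n}\Big),
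\end{equation}
where $Q$ is the standard Gaussian tail function. The rate-distortion function $R(d)$ and the rate-dispersion function $\mathcal V(d)$ seldom have closed forms. For a real source letter $\sX$ with a smooth density $f$, under mean-square error, Kostina \cite[Sec.~IV-B]{K} found the explicit expansion
\begin{equation}
R(n,d,\epsilon)=\uR(d)+\sqrt{\frac{\uV}{n}}\,Q^{-1}(\epsilon)+O_1+O_2 . \label{eq:K}
\end{equation}
Here, with $h=\EE[-\log f(\sX)]$,
\begin{equation}
\uR(d)=h-\log\sqrt{2\pi e d},\qquad \uV=\Var[\log f(\sX)] \label{eq:RV}
\end{equation}
are the Shannon lower bound and the varentropy. As $d\to0$ and $n\to\infty$, the remainders satisfy
\begin{equation}
0\le O_1\le O(\sqrt d),\qquad
O\Big(\frac1n\Big)\le O_2\le \log_2(2\sqrt{\pi e})\,\frac{\log n}{n}+O\Big(\frac{\log\log n}{n}\Big). \label{eq:Krem}
\end{equation}
The rate \eqref{eq:K} is attained by rounding to the nearest point of a lattice, without dither, and keeping the most probable outputs.

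This paper gives a simpler proof of that theorem. The converse in \cite{K} combines a hypothesis testing bound \cite[Theorem 8]{KV} with a third-order expansion of the Neyman--Pearson function \cite[Lemma 58]{PPV}. The achievability part estimates the probability of every Voronoi cell and then invokes Rogers' theorem \cite[Theorem 5.9]{RogersBook}, by which balls centered on a suitable lattice cover all of $\RR^n$ with density polynomial in $n$. Rogers' theorem is the deep ingredient. Its proof starts with an averaging argument that leaves holes, shrinks the holes by adjoining dimensions one at a time, and finally closes them by a dilation.

For \eqref{eq:K} the holes need not be closed. If the source falls into them with probability $1/\sqrt n$, they can be charged to $\epsilon$, which changes the second term of \eqref{eq:K} by only $O(1/n)$. A second moment calculation in $\mathbb F_p^n$ produces a lattice with holes that small. The probabilities of the Voronoi cells are not needed either, because the first moment in the same ensemble counts the lattice points near the typical set. Both parts of the theorem then become comparisons of volumes.

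Several of the ideas are borrowed. The smoothness condition is due to Polyanskiy and Wu \cite{PW}. Our use of it, of a truncation of the source norm, and of the Berry--Esseen theorem follows \cite{K}. Our converse is the information-density converse of \cite[Sec.~II-B]{K} with the volume of the distortion ball kept exact. Averaging over lattices defined modulo a prime goes back to Rogers \cite{Rogers47} and, in coding, to Loeliger \cite{Loeliger}. In complexity theory it is known as lattice sparsification \cite{Khot}, where pairwise independence near a target is commonly arranged by shifting the target at random (e.g.\ \cite{BPT}).

Ordentlich and Erez \cite{OE} used a related ensemble to remove lattice coverings from the first-order theory of dithered lattice codes. Ordentlich \cite{Ord} bounded the fraction of space that a random lattice leaves uncovered, which corresponds to a dithered source. The closest predecessor of our lattice step is the random Minkowski theorem of Athreya and Margulis \cite[Theorem 2.2]{AM}. Together with Siegel's mean value theorem it would give a bound like Theorem~\ref{thm:A} below, but it relies on Haar measure on the space of lattices and on Rogers' second moment formula, which accounts for collinear pairs of lattice points. We avoid both collinear pairs and dither by freezing one coordinate at a nonzero value. This turns a random linear form into a random affine one, so the device amounts to affine hashing \cite{CW} in homogeneous coordinates. Bounds on lattice coverings have recently been improved \cite{ORW,LL,OAI}; none of them is used here.

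Logarithms are natural, $\|\cdot\|$ is the Euclidean norm, and $\vol$ is Lebesgue measure in the relevant dimension. An $(M,d,\epsilon)$ code for a random vector $X\in\RR^n$ is a measurable map $\mathsf c\colon\RR^n\to\RR^n$ with at most $M$ values such that $\PP[\|X-\mathsf c(X)\|^2>nd]\le\epsilon$. Its rate is $\frac1n\log M$. We write
\[
B_m=\{x\in\RR^m\colon \|x\|^2\le md\}
\]
for the distortion ball in dimension $m$, and note that
\begin{equation}
[-\sqrt d,\sqrt d]^m\subseteq B_m,\qquad [-\sqrt d,\sqrt d]\times B_{n-1}\subseteq B_n. \label{eq:incl}
\end{equation}

Section~\ref{sec:C} gives the nonasymptotic converse and Section~\ref{sec:A} the nonasymptotic bound for lattices. Section~\ref{sec:asymp} derives \eqref{eq:K} and \eqref{eq:Krem} from them.

\section{A nonasymptotic Shannon lower bound}
\label{sec:C}

If $X\in\RR^n$ has density $f_X$, put $\imath(x)=-\log f_X(x)$.

\begin{thm}\label{thm:C}
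Every $(M,d,\epsilon)$ code for $X$ satisfies, for all $t\in\RR$,
\begin{equation}
\PP[\imath(X)>t]\le\epsilon+e^{-t}M\vol(B_n).
\end{equation}
\end{thm}

\begin{proof}
The points reproduced within distortion $d$ form a set $A$ with $\vol(A)\le M\vol(B_n)$ and $\PP[X\notin A]\le\epsilon$. On $A\cap\{\imath>t\}$ the density is less than $e^{-t}$.
\end{proof}

\section{Nonasymptotic analysis of a random lattice quantizer}
\label{sec:A}

\subsection{Lattice codes: definitions}

A lattice $\cC$ is a discrete subgroup of $\RR^n$ of full rank, and $q_\cC(x)$ is a point of $\cC$ nearest to $x$, with ties broken by any fixed measurable rule. As in \cite{K}, the \emph{lattice code} of size $M$ keeps the $M$ most probable values of $q_\cC(X)$. It outputs $q_\cC(X)$ if that point is kept, and a fixed kept point otherwise. For every set $S$ of $M$ lattice points, its excess-distortion probability is therefore at most
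\begin{equation}
\PP[q_\cC(X)\notin S]+\PP[X\notin\cC+B_n]. \label{eq:code}
\end{equation}

\subsection{A volume bound on the size of lattice codes}

The next result makes no assumption on the source.

\begin{thm}\label{thm:A}
Let $n\ge3$, $d>0$ and $0<\eta<1$. Let $X$ be a random vector in $\RR^n$, and let $T\subset\RR^n$ be compact and nonempty. There is an $(M,d,\PP[X\notin T]+2\eta)$ lattice code with
\begin{equation}
M\le19K,\qquad\text{where}\quad K=\frac{\vol(T+2B_n)}{\eta\sqrt d\,\vol(B_{n-1})}.
\end{equation}
\end{thm}

\begin{proof}
For a prime $p$, define $\delta>0$ by
\begin{equation}
p\,\delta^{n-1}=\frac\eta6\vol(B_{n-1}). \label{eq:delta}
\end{equation}
As $p\to\infty$ we have $\delta\to0$ and, because $n\ge3$, $p\delta\to\infty$. Fix $p$ so large that
\begin{equation}
\delta\le\frac{\sqrt d}{n},\qquad p\delta>2\sqrt{nd}+\max_{x\in T}\|x\|. \label{eq:p}
\end{equation}
Let $D=\operatorname{diag}(\sqrt d,\delta,\dots,\delta)$, draw $a$ uniformly from $\mathbb F_p^n$, and set
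\begin{equation}
\cC=\{Dz\colon z\in\ZZ^n,\ a\cdot z\equiv0\},
\end{equation}
where all congruences are modulo $p$. This is a group between $pD\ZZ^n$ and $D\ZZ^n$, hence a lattice. Observe that
\begin{equation}
z\equiv0\ \text{ and }\ \|Dz\|<p\delta\quad\Longrightarrow\quad z=0. \label{eq:wrap}
\end{equation}

\emph{Few lattice points lie near $T$.}
The boxes $D(z+[-\frac12,\frac12)^n)$ are disjoint and have volume $\sqrt d\,\delta^{n-1}$. By \eqref{eq:incl}, those centered in $T+B_n$ lie in $T+2B_n$. So, by \eqref{eq:delta}, at most $6pK$ grid points $Dz$ lie in $T+B_n$. Each nonzero one has $z\not\equiv0$ by \eqref{eq:p} and \eqref{eq:wrap}, and thus belongs to $\cC$ with probability $1/p$. Hence
\begin{equation}
\EE_a\,\#\big((\cC\setminus\{0\})\cap(T+B_n)\big)\le6K. \label{eq:first}
\end{equation}

\emph{Any given point is likely to be covered.}
Fix $x=(x_1,x')\in\RR\times\RR^{n-1}$. One of the integers $\lfloor x_1/\sqrt d\rfloor$ and $\lfloor x_1/\sqrt d\rfloor+1$ is not divisible by $p$; call it $k$. Consider the integer vectors
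\[
z=(k,z')\quad\text{with}\quad \delta z'\in x'+B_{n-1},
\]
and let $N$ be their number. By \eqref{eq:incl}, each has $Dz\in x+B_n$. Since $[-\frac\delta2,\frac\delta2]^{n-1}\subseteq\frac1{2n}B_{n-1}$, the cubes of side $\delta$ centered at these points $\delta z'$ cover $x'+(1-\frac1{2n})B_{n-1}$. As $(1-\frac1{2n})^{n-1}\ge\frac12$,
\[
N\ge\frac{\vol(B_{n-1})}{2\delta^{n-1}}=\frac{3p}{\eta}.
\]
Any two of these vectors are distinct modulo $p$, by \eqref{eq:p} and \eqref{eq:wrap}. They have the same first coordinate $k\not\equiv0$, so they are linearly independent over $\mathbb F_p$. The $N$ events $\{a\cdot z\equiv0\}$ are therefore pairwise independent, each with probability $1/p$. The number that occur has mean $N/p$ and variance at most $N/p$. By Chebyshev's inequality, $\PP_a[x\notin\cC+B_n]\le p/N\le\eta/3$. Averaging over the distribution of $X$ gives
\begin{equation}
\EE_a\,\PP[X\notin\cC+B_n]\le\frac\eta3. \label{eq:second}
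\end{equation}

\emph{Choice of the lattice.}
By Markov's inequality, each of the random quantities in \eqref{eq:first} and \eqref{eq:second} exceeds three times its bound with probability at most $\frac13$. Fix an $a$ for which neither does. The set $S=\{0\}\cup(\cC\cap(T+B_n))$ has $M\le1+18K\le19K$ points, since $K\ge1$ by \eqref{eq:incl}. If $X$ lies in both $T$ and $\cC+B_n$, then $q_\cC(X)\in S$. So \eqref{eq:code} is at most $\PP[X\notin T]+2\eta$.
\end{proof}

\section{Asymptotic analysis}
\label{sec:asymp}

As in \cite{K,PW}, a density $f$ on $\RR$ is called \emph{$(c_1|x|+c_0)$-regular}, where $c_0,c_1\ge0$, if it is differentiable and
\begin{equation}
|f'(x)|\le(c_1|x|+c_0)f(x)\qquad\text{for all }x\in\RR. \label{eq:reg}
\end{equation}

\begin{thm}\label{thm:main}
Let $\sX$ have a $(c_1|x|+c_0)$-regular density $f$, with $\EE|\log f(\sX)|^3<\infty$ and $\EE[\sX^4]<\infty$, and let $0<\epsilon<1$. There are constants $C$ and $n_0$, depending only on $f$ and $\epsilon$, such that for all $n\ge n_0$ and all $d>0$ the i.i.d.\ source with letter $\sX$ satisfies
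\begin{equation}
-\frac Cn\ \le\ R(n,d,\epsilon)-\uR(d)-\sqrt{\frac{\uV}{n}}\,Q^{-1}(\epsilon)\ \le\ C(\sqrt d+d)+\frac{\log n+C}{n}. \label{eq:main}
\end{equation}
The upper bound is achieved by a lattice code.
\end{thm}

This contains \eqref{eq:K} and \eqref{eq:Krem}. Indeed, call the middle expression $\Delta$, and take $O_2=\min\{\Delta,(\log n+C)/n\}$ and $O_1=\Delta-O_2$. Then \eqref{eq:Krem} holds because $1<\log_2(2\sqrt{\pi e})\approx2.547$.

In the proof, $X$ consists of $n$ independent copies of $\sX$, so that $\imath(x)=-\sum_i\log f(x_i)$. We take $n$ large. Neither the threshold on $n$ nor any $O(1)$ term depends on $d$.

Note first that $f$ is positive everywhere. By \eqref{eq:reg}, $\log f$ is bounded on every bounded interval on which $f>0$, so by continuity $f$ cannot vanish at an endpoint of such an interval. It follows that $\uV>0$, since otherwise $f$ would be constant on $\RR$.

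We use two classical estimates. Stirling's formula, applied to $\vol(B_m)=(\pi md)^{m/2}/\Gamma(\frac m2+1)$, gives
\begin{equation}
\log\vol(B_m)=m\log\sqrt{2\pi ed}-\tfrac12\log m+O(1). \label{eq:stirling}
\end{equation}
The Berry--Esseen theorem \cite[Sec.~XVI.5]{Feller} states that, with $b=3\,\EE|\log f(\sX)+h|^3/\uV^{3/2}$,
\begin{equation}
\Big|\PP\big[\imath(X)>nh+u\sqrt{n\uV}\big]-Q(u)\Big|\le\frac b{\sqrt n}\qquad\text{for all }u\in\RR. \label{eq:BE}
\end{equation}
For a constant $j$, put $t_j=nh+\sqrt{n\uV}\,Q^{-1}(\epsilon+j/\sqrt n)$. Because $Q^{-1}$ is Lipschitz near $\epsilon$,
\begin{equation}
t_j=nh+\sqrt{n\uV}\,Q^{-1}(\epsilon)+O(1). \label{eq:t}
\end{equation}

\begin{proof}[Proof of the converse part]
Let $t=t_{b+1}$. By \eqref{eq:BE}, $\PP[\imath(X)>t]\ge\epsilon+1/\sqrt n$. Theorem~\ref{thm:C}, \eqref{eq:stirling} and \eqref{eq:t} show that every $(M,d,\epsilon)$ code has
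\[
\log M\ge t-\tfrac12\log n-\log\vol(B_n)=n\uR(d)+\sqrt{n\uV}\,Q^{-1}(\epsilon)+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the achievability part]
Let $t=t_{-b-3}$ and $\alpha=\sqrt{\EE[\sX^2]+1}$, and define the compact set
\[
T=\{x\in\RR^n\colon \imath(x)\le t,\ \|x\|\le\alpha\sqrt n\}.
\]
By \eqref{eq:BE} and Chebyshev's inequality,
\[
\PP[X\notin T]\le\epsilon-\frac3{\sqrt n}+\frac{\Var[\sX^2]}{n}\le\epsilon-\frac2{\sqrt n}.
\]
In particular $T$ is nonempty. By \eqref{eq:reg} and the triangle inequality, $\|\nabla\imath(x)\|\le c_1\|x\|+c_0\sqrt n$. Every $y\in T+2B_n$ is joined to $T$ by a segment of length at most $2\sqrt{nd}$, along which the norm is at most $(\alpha+2\sqrt d)\sqrt n$. Therefore
\[
\imath(y)\le t+\gamma,\qquad\text{where}\quad\gamma=2n\sqrt d\,\big(c_0+c_1\alpha+2c_1\sqrt d\big).
\]
So the density of $X$ is at least $e^{-t-\gamma}$ on $T+2B_n$, which forces
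\begin{equation}
\vol(T+2B_n)\le e^{t+\gamma}. \label{eq:vol}
\end{equation}
Theorem~\ref{thm:A} with $\eta=1/\sqrt n$ now provides an $(M,d,\epsilon)$ lattice code. By \eqref{eq:stirling} and \eqref{eq:t}, its size satisfies
\begin{align*}
\log M&\le t+\gamma+\tfrac12\log n-\log\big(\sqrt d\,\vol(B_{n-1})\big)+\log19\\
&=n\uR(d)+\sqrt{n\uV}\,Q^{-1}(\epsilon)+\gamma+\log n+O(1).\qedhere
\end{align*}
\end{proof}

\begin{remark}
The term $\log n$ in \eqref{eq:main} can be replaced by $\frac12\log n$, using the argument of \cite[Lemma 47]{PPV}. By \eqref{eq:BE}, $\imath(X)$ falls in any given interval of length $1$ with probability at most $\kappa/\sqrt n$, where $\kappa=2b+(2\pi\uV)^{-1/2}$. Hence
\[
\vol\{\imath\le s\}=\EE\big[e^{\imath(X)}1\{\imath(X)\le s\}\big]\le\frac{\kappa}{\sqrt n}\sum_{j\ge0}e^{s-j}\le\frac{2\kappa e^s}{\sqrt n}.
\]
Use this with $s=t+\gamma$ in place of \eqref{eq:vol}. Tan \cite{Tan} has shown that $\frac12$ is the exact coefficient for finite-alphabet sources. We do not prove a matching converse in the present setting.
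\end{remark}

\begin{remark}
The proof in \cite{K} also discusses uniform sources. A uniform density is not differentiable on $\RR$, so it lies outside the hypothesis of the theorem, both there and here. The Appendix shows that \eqref{eq:main} nevertheless holds for the uniform distribution on an interval.
\end{remark}

\section{Conclusion}

The expansion \eqref{eq:K} follows from two volume bounds. Every code needs enough distortion balls to hold most of the probability (Theorem~\ref{thm:C}). A lattice defined by one congruence covers nearly all of the probability, using a number of points controlled by the volume of a neighborhood of the typical set (Theorem~\ref{thm:A}). The gradient bound \eqref{eq:reg} keeps that volume small.

The lattice obtained here depends on the source and need not cover $\RR^n$ at distortion $d$. This is harmless for $R(n,d,\epsilon)$ with $\epsilon>0$. The separate results of \cite{K} on variable-length coding require distortion at most $d$ almost surely, and our argument does not address them.

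\appendix[The uniform source]

This appendix is not used in the proof of Theorem~\ref{thm:main}. Let $\sX$ be uniform on a compact interval $I$. After rescaling, $I$ has length $1$, so that $h=\uV=0$. Theorem~\ref{thm:C} with $t=-1$ gives the lower bound in \eqref{eq:main}.

For the upper bound, draw $\cC$ as in the proof of Theorem~\ref{thm:A}, with $T=I^n$ and $\eta=\epsilon/3$. Put $w(y)=\PP[X\in y+B_n]$, which vanishes outside $T+B_n$, and let $Z=\sum_{y\in\cC\setminus\{0\}}\sqrt{w(y)}$. With $g(s)=\exp(-\operatorname{dist}(s,I)^2/(4d))$, the Gaussian tail bound gives
\[
w(y)\le\int_{I^n}e^{\frac n2-\frac{\|x-y\|^2}{2d}}\,dx\le(2\pi ed)^{n/2}\prod_{i=1}^n g(y_i)^2 .
\]
The function $g$ is unimodal, with maximum $1$ and integral $1+2\sqrt{\pi d}$. Hence $\tau\sum_{j\in\ZZ}g(j\tau)\le1+2\sqrt{\pi d}+\tau\le e^{5\sqrt d}$ for $0<\tau\le\sqrt d$. Summing over the grid and using \eqref{eq:delta} and \eqref{eq:stirling}, we get
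\[
\EE_aZ\le\frac{(2\pi ed)^{n/4}e^{5n\sqrt d}}{p\sqrt d\,\delta^{n-1}}=O(\sqrt n)\,(2\pi ed)^{-n/4}e^{5n\sqrt d}.
\]
As before, fix $a$ such that $Z$ is at most three times this bound and $\PP[X\notin\cC+B_n]\le\eta$. Let $S$ consist of $0$ and the lattice points with $Z\sqrt{w(y)}>\eta$. Then $\#S\le1+Z^2/\eta$ and $\sum_{y\in\cC\setminus S}w(y)\le\eta$, so \eqref{eq:code} is at most $3\eta=\epsilon$. Since $\uR(d)+10\sqrt d\ge0$ for all $d>0$, we conclude that
\[
\log M\le n\uR(d)+10n\sqrt d+\log n+O(1).
\]

\end{document}
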